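\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kT}{k_BT}

\begin{document}

\title{Optimal Gibbs mixing of partially distinguishable photons without a polarising membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gibbs' protocol draws work from the mixing of two gases by means of membranes that tell the gases apart. For photon gases of non-orthogonal polarisation a polarising membrane does this imperfectly, and part of the work is lost. We show that no such membrane is needed. Two gases of $n$ photons each are compressed isothermally until each has condensed into a single mode, and are then merged and expanded together. The cycle uses only linear optics and a heat bath, neither of which responds to polarisation. We calculate its work output exactly, for any photon number, mode spectrum, temperature and angle $\theta$ between the polarisations. We prove that no cyclic process that preserves the photon number and the degree of polarisation can exceed this output by more than $\kT[6\ln(2n+1)+3]$. For large dilute gases the cycle converts the full von Neumann entropy of mixing into work. It thereby outperforms Gibbs' protocol with ideal polarising membranes at every intermediate angle, by a factor that diverges as $\theta\to0$. A movable non-polarising beamsplitter removes the remaining dissipation, so that the exact optimum over all polarisation-blind processes is approached at every $n$.
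\end{abstract}

\section{Introduction}

In Gibbs' thought experiment the work of mixing is collected by semi-permeable membranes~\cite{Gibbs}, and a classical experimenter who has no device sensitive to the difference between the gases cannot collect it~\cite{Jaynes}. Quantum gases can differ by non-orthogonal internal states. Their entropy of mixing then varies continuously with the overlap of these states~\cite{LP,Peres,AN}, but no membrane separates them perfectly. This prompts the question, \textit{what apparatus extracts all of the work available from mixing two partially distinguishable gases?}

Holmes, Mintert and Anders~\cite{HMA} gave a Hamiltonian model of quantum Gibbs mixing, in which two photon gases displace a polarising beamsplitter (PBS) inside a cavity. Their treatment is perturbative, has no heat bath, and mixes the gases only partially. They asked whether other physical schemes extract more work, and whether entangled gases help. Yadin, Morris and Adesso~\cite{YMA} instead bounded the work available to an observer with no access to the internal state, for particles with degenerate energy levels. For orthogonal internal states, and far more than $n^2$ levels, they found that this bound approaches the full Gibbs value. Their bound is attained by an abstract thermal operation conditioned on the permutation symmetry of the many-body wavefunction. They asked whether optomechanical schemes could show such an advantage, even a suboptimal one. A recent review still presents the optomechanical protocol and the bound as complementary results~\cite{Review}.

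In this paper we give an optomechanical protocol that reaches the bound. It rests on two old facts. A degenerate Bose mixture exerts a different pressure from a pure gas, however similar its components are~\cite{Einstein,Bazarov}, and the entropy of mixing per particle vanishes at complete degeneracy, in keeping with the third law. Two gases can therefore be mixed almost reversibly while they are condensed, and the work can be collected by an ordinary piston. We use the symmetry analysis of~\cite{YMA} and the description of symmetry-preserving thermalisation in~\cite{YMB}. Our contributions are the protocol, its exact work output, and a proof that access to the polarisation adds only $O(\kT\ln n)$ at any density, spectrum and angle.

Section~\ref{sec:membranes} recalls what polarising membranes achieve. We define the model in Section~\ref{sec:setup} and find its response to slow driving in Section~\ref{sec:dynamics}. Section~\ref{sec:work} derives the work outputs, Eqs.~\eqref{eq:Wlin} and~\eqref{eq:Wopt}. Section~\ref{sec:analysis} proves their optimality, Eqs.~\eqref{eq:blind} and~\eqref{eq:main}, and treats large gases, finite resources, fluctuations and entangled states. Experimental requirements are discussed in Section~\ref{sec:exp}, and Section~\ref{sec:conc} concludes.

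\section{Gibbs Mixing with Semi-permeable Membranes}\label{sec:membranes}

Let the left half of a cavity hold $n$ photons of polarisation $|V\rangle$ and the right half $n$ photons of polarisation
\begin{equation}
|\theta\rangle=\cos\theta\,|V\rangle+\sin\theta\,|H\rangle ,\qquad 0\le\theta\le\pi/2 .
\end{equation}
The equal mixture of these states has eigenvalues $\cos^2(\theta/2)$ and $\sin^2(\theta/2)$. For large dilute gases the free energy of mixing is therefore~\cite{LP}
\begin{equation}\label{eq:vN}
W_{\rm vN}=2n\,\kT\,h\!\left(\cos^2\tfrac{\theta}{2}\right),\qquad h(q)=-q\ln q-(1-q)\ln(1-q).
\end{equation}
Thought experiments of von Neumann's type reach this value by using membranes and polarisation rotations that are adapted to the two known states~\cite{Peres}.

In~\cite{HMA} each half has one spatial mode, and the work is identified with the elastic energy of the displaced PBS. To lowest order in the coupling this is $\hbar^2g_H^2n^2\sin^4\theta/2m\omega_M^2$, where $\hbar g_H$ is the force per $H$ photon and $m$ and $\omega_M$ are the mass and frequency of the membrane. This energy is taken from the light and is not the net output of a cycle. The $H$ photons never leave their half, so their force has to be overcome again to bring the membrane back.

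For a comparison on equal terms we grant polarising membranes a heat bath, many modes and quasi-static operation. In Gibbs' protocol they resolve a dilute gas into two classical species. If one species makes up fractions $q_L$ and $q_R$ of the two gases, reversibly equalising the densities yields (compare~\cite{MBV})
\begin{equation}\label{eq:PBS}
W_{\rm PBS}=2n\,\kT\left[h\!\left(\tfrac{q_L+q_R}{2}\right)-\tfrac12h(q_L)-\tfrac12h(q_R)\right].
\end{equation}
The membrane of~\cite{HMA} has $q_L=0$ and $q_R=\sin^2\theta$. The bracket is a mutual information, which is largest for the axis with $q_{L,R}=(1\mp\sin\theta)/2$~\cite{Levitin}. Holevo's bound is strict for non-commuting states~\cite{Holevo}, so $W_{\rm PBS}<W_{\rm vN}$ for every axis whenever $0<\theta<\pi/2$.

\section{The Optomechanical Setup}\label{sec:setup}

Each half of our cavity supports $d$ spatial modes with arbitrary energies $0=\epsilon_1\le\epsilon_2\le\dots\le\epsilon_d$. The photon number is conserved, so the energy of the fundamental mode can be set to zero. The annihilation operators are $L_{lp}$ and $R_{lp}$, with $l=1,\dots,d$ and $p=H,V$. We also write them as $a_{ip}$, with $i$ running over all $2d$ spatial modes. A process is called \textit{blind} if it involves the photons only through the operators
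\begin{equation}
E_{ij}=a_{iH}^\dagger a_{jH}+a_{iV}^\dagger a_{jV},
\end{equation}
which move a photon without regard to its polarisation. Every element of the setup is blind.

\paragraph{Hamiltonian.}
The photons have the Hamiltonian
\begin{equation}
H(\Delta)=\sum_i\epsilon_iE_{ii}+\Delta N_{\rm ex},
\end{equation}
where $N_{\rm ex}$ counts the photons outside the two fundamental modes. The control parameter $\Delta\ge0$ plays the part of a piston: increasing it tightens the confinement. Work is the energy delivered to the external controls.

The halves are separated by a non-polarising membrane of the kind studied in~\cite{HAM}, which adds
\begin{equation}\label{eq:membrane}
H_{\rm mem}=\hbar\omega_MM^\dagger M-2\hbar g\,x_{\rm zpf}\,S_z(M+M^\dagger)+\hbar\lambda S_x-bS_z ,
\end{equation}
with
\begin{equation}
S_z=\tfrac12\sum_{l,p}\big(L_{lp}^\dagger L_{lp}-R_{lp}^\dagger R_{lp}\big),\qquad
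S_x=\tfrac12\sum_{l,p}\big(L_{lp}^\dagger R_{lp}+R_{lp}^\dagger L_{lp}\big).
\end{equation}
Here $M$ is the mechanical mode and $x_{\rm zpf}$ its zero point amplitude. The radiation pressure coupling $g$, the transmission rate $\lambda$ and the detuning $b$ between the halves are adjustable. All three are zero unless stated otherwise, so that the membrane is a fixed partition. Both $S_x$ and $S_z$ commute with $H(\Delta)$.

\paragraph{Heat bath.}
Thermal vibrations of the cavity, coupled linearly to the operators $E_{ij}+E_{ji}$, scatter photons between spatial modes. We describe them by the weak coupling master equation
\begin{equation}\label{eq:master}
\dot\rho=-\frac{i}{\hbar}[H,\rho]+\sum_{i\neq j}\Gamma_{ij}\Big(E_{ij}\rho E_{ji}-\tfrac12\{E_{ji}E_{ij},\rho\}\Big),
\qquad \Gamma_{ij}x_j=\Gamma_{ji}x_i ,
\end{equation}
where $x_i$ is the Boltzmann factor of the instantaneous energy of mode $i$ at $\beta=1/\kT$. When the partition is \textit{closed}, $\Gamma_{ij}$ is positive for modes on the same side and zero otherwise. When it is \textit{open}, all rates are positive. Switching between the two costs no work in the weak coupling limit.

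\paragraph{Initial state.}
Let $z_k$ and $y_k$ be the partition functions of $k$ photons of a single polarisation, in one half and in the whole cavity respectively:
\begin{equation}\label{eq:gen}
\sum_kz_kt^k=\prod_{l=1}^d\frac{1}{1-x_lt},\qquad \sum_ky_kt^k=\prod_{l=1}^d\frac{1}{(1-x_lt)^2}.
\end{equation}
Partition functions written without an argument refer to $\Delta=0$. Initially $\Delta=0$, the partition is closed, and each gas is in the canonical state of $n$ photons with its own polarisation, $|V\rangle$ or $|\theta\rangle$. For $d=1$ this is the Fock configuration of~\cite{HMA}. For $\epsilon_l=0$ it is the bosonic model of~\cite{YMA}. The number of thermally accessible modes per side is $z_1$, and the gases are dilute if $n\ll z_1$.

\section{The Dynamics of Mixing}\label{sec:dynamics}

Regard each polarisation as a spin $1/2$ and let $\mathbf J$ be the total spin, with $J_z=(N_V-N_H)/2$. It commutes with every $E_{ij}$. By Schur--Weyl (or Howe) duality~\cite{GW,YMA}, the space of $2n$ photons decomposes as
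\begin{equation}
\bigoplus_{J=0}^{n}\mathcal V_J\otimes\mathbb C^{2J+1},
\end{equation}
where $\mathbf J$ acts as a spin $J$ on the second factor and the $E_{ij}$ act irreducibly on the first. The corresponding statement holds for any number of photons in any subset of the spatial modes. A blind process thus acts on each $\mathcal V_J$ separately, and its mean work is an average over $J$.

The states with $J_z=\mu$ contain $n+\mu$ vertical and $n-\mu$ horizontal photons, and they comprise one copy of each $\mathcal V_J$ with $J\ge|\mu|$. The partition function of $\mathcal V_J$ is therefore
\begin{equation}\label{eq:ZJ}
Z_J=Y_J-Y_{J+1},\qquad Y_\mu=y_{n+\mu}\,y_{n-\mu},\qquad Y_{n+1}=0 .
\end{equation}

Initially each gas has the maximal spin $n/2$. The state lies in a subspace $\mathcal K\otimes\mathbb C^{n+1}\otimes\mathbb C^{n+1}$, where it is the product of $e^{-\beta H}/z_n^2$ on the spatial factor $\mathcal K$ and two spin coherent states. Adding the two spins gives each $J$ exactly once. Conditioned on $J$, the spatial state $\rho_J$ is therefore $e^{-\beta H}/z_n^2$ on a copy of $\mathcal K$ inside $\mathcal V_J$. Its free energy, $F(\rho)={\rm Tr}[H\rho]+\kT\,{\rm Tr}[\rho\ln\rho]$, is
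\begin{equation}\label{eq:F0}
F(\rho_J)=-2\kT\ln z_n .
\end{equation}

The angle $\theta$ enters only through the probabilities $p_J$ of the sectors. Expanding the right gas in its number $\mu$ of vertical photons and inserting the squared Clebsch--Gordan coefficients gives
\begin{equation}\label{eq:pJ}
p_J=\sum_{\mu=0}^{J}\binom n\mu\cos^{2\mu}\!\theta\,\sin^{2(n-\mu)}\!\theta\;
\frac{(2J+1)\,n!\,(n-\mu)!\,(J+\mu)!}{(n+J+1)!\,(n-J)!\,(J-\mu)!\,\mu!}.
\end{equation}
Averages of functions of $J$ refer to this distribution. Our bounds need only two of its moments. The two spins point at an angle $2\theta$ to each other, so with $c=\cos\theta$ we have $|\av{\mathbf J}|=nc$ and
\begin{equation}
\av{J(J+1)}=n\left(\tfrac n2+1\right)+\tfrac{n^2}{2}\cos2\theta=n+n^2c^2 .
\end{equation}
In terms of $\delta=J-nc$ this reads $\av{\delta^2}+(2nc+1)\av\delta=n(1-c)$. Since $\av J\ge|\av{\mathbf J}|$, both terms on the left are non-negative, and
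\begin{equation}\label{eq:moments}
0\le\av\delta\le\frac{n(1-c)}{2nc+1},\qquad \av{\delta^2}\le n(1-c).
\end{equation}

For the relaxation we use a standard criterion~\cite{Spohn,Frigerio}. Suppose a finite dimensional Lindblad equation has a stationary state of full rank, and its jump operators come in adjoint pairs and act irreducibly. Then every state converges to that stationary state. In Eq.~\eqref{eq:master} detailed balance makes $e^{-\beta H}$ stationary. The jump operators act irreducibly on $\mathcal K$ when the partition is closed and on $\mathcal V_J$ when it is open. The photons thus relax to $e^{-\beta H(\Delta)}/Z(\Delta)$ on the relevant space (compare~\cite{YMB}), with
\begin{equation}
Z(\Delta)=z_n(\Delta)^2\quad\text{(closed)},\qquad Z(\Delta)=Z_J(\Delta)\quad\text{(open)}.
\end{equation}

An isothermal stroke takes $\Delta$ from $\Delta_1$ to $\Delta_2$ in $K$ equal jumps, each followed by relaxation. A jump costs its size times $\av{N_{\rm ex}}=-\kT\,\partial_\Delta\ln Z$. This function lies between $0$ and $2n$, and it is monotonic because $\ln Z$ is convex. Comparing the Riemann sum with the integral, the stroke delivers the mean work
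\begin{equation}\label{eq:stroke}
\kT\ln\frac{Z(\Delta_2)}{Z(\Delta_1)}-w,\qquad 0\le w\le\frac{2n|\Delta_2-\Delta_1|}{K}.
\end{equation}
We take the quasi-static limit $K\to\infty$ unless $K$ appears explicitly.

\section{Work output from mixing condensed photon gases}\label{sec:work}

\paragraph{The linear cycle.}
The protocol has three steps.
\begin{enumerate}
\item With the partition closed, compress both gases isothermally from $0$ to $\Delta$.
\item Open the partition and let the photons relax.
\item Expand the mixture isothermally from $\Delta$ to $0$, and close the partition.
\end{enumerate}
No step depends on $\theta$, on the polarisation axes or on $n$, and nothing is measured. The apparatus ends in its initial setting. The gases end fully mixed, with the same state in each sector as if the partition had simply been opened.

By Eq.~\eqref{eq:stroke} the first step delivers $2\kT\ln[z_n(\Delta)/z_n]$ and the third $\kT\ln[Z_J/Z_J(\Delta)]$. The net work is
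\begin{equation}\label{eq:WDelta}
W(\Delta)=\kT\,[\Sigma(0)-\Sigma(\Delta)],\qquad \Sigma(\Delta)=\av{\ln Z_J(\Delta)}-2\ln z_n(\Delta).
\end{equation}
The quantity $\kT\,\Sigma(\Delta)$ is the free energy lost when the partition is opened at compression $\Delta$. As $\Delta\to\infty$ only the fundamental modes remain occupied, so that $z_n(\Delta)\to1$, $y_k(\Delta)\to k+1$ and
\begin{equation}\label{eq:twomode}
Z_J(\Delta)\to(n+J+1)(n-J+1)-(n+J+2)(n-J)=2J+1 .
\end{equation}
Merging two condensates therefore wastes at most $\kT\ln(2n+1)$, whereas merging two dilute gases wastes an amount proportional to $n$. The work output at full compression is
\begin{equation}\label{eq:Wlin}
W_{\rm lin}=\kT\sum_{J=0}^np_J\ln\frac{y_{n+J}\,y_{n-J}-y_{n+J+1}\,y_{n-J-1}}{(2J+1)\,z_n^2},
\end{equation}
with $y_{-1}=0$ and $p_J$ given by Eq.~\eqref{eq:pJ}.

\paragraph{Reversible merging with a movable membrane.}
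The membrane can recover what is lost in the second step. At full compression, Eq.~\eqref{eq:twomode} and irreducibility show that $S_x$ and $S_z$ act in sector $J$ as the components of a spin $J$. Each side holds $n$ photons, so this spin is in the pure state $S_z=0$. We first turn it into the state $S_z=J$, by a single pulse sequence that works for all $J$. The bath is disconnected during the pulses.

For $\lambda=b=0$ and $\alpha=2gx_{\rm zpf}/\omega_M$, Eq.~\eqref{eq:membrane} becomes
\begin{equation}
H_{\rm mem}=\hbar\omega_M(M^\dagger-\alpha S_z)(M-\alpha S_z)-\hbar\omega_M\alpha^2S_z^2 .
\end{equation}
The eigenvalues of the first term are integer multiples of $\hbar\omega_M$. Switching on $g$ for one mechanical period therefore applies exactly $\exp(2\pi i\alpha^2S_z^2)$ to the light and the identity to the membrane, as is well known~\cite{BJK,MMT}. Switching on $\lambda$ alone for a time $t$ applies $\exp(-i\lambda tS_x)$. By the Trotter formula, alternating such pulses approximates arbitrarily well the evolution generated by
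\begin{equation}
G(u)=uS_x-(1-u)S_z^2
\end{equation}
as $u$ is swept from $0$ to $1$. A sweep of this kind is familiar from single-component condensates in a double well~\cite{Leggett}.

In every sector the largest eigenvalue of $G(u)$ is non-degenerate. For $u=0$ it belongs to $S_z=0$. For $u>0$ the matrix is tridiagonal in the $S_z$ basis with non-zero off-diagonal entries, so all its eigenvalues are simple. There are finitely many sectors and $u$ ranges over a compact interval, so the gaps have a positive minimum. By the adiabatic theorem~\cite{Kato}, a slow enough sweep takes $S_z=0$ to $S_x=J$ in all sectors at once, with any prescribed failure probability $\eta>0$. A quarter turn about $z$, using $b$, followed by a quarter turn about $x$, using $\lambda$, then gives $S_z=J$. The unitary of each pulse commutes with $H(\Delta)+\hbar\omega_MM^\dagger M$, so the sequence costs no net work. A membrane that starts in a thermal state ends in that state.

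Next we switch on a detuning $b>0$ suddenly, which delivers $b\av{S_z}\ge bJ-2nb\eta$. We open the partition, restore contact with the bath, and reduce $b$ to zero isothermally. As in Eq.~\eqref{eq:stroke}, this delivers $\kT\ln(2J+1)-\kT\ln\sum_{\sigma=-J}^Je^{\beta b\sigma}$. The two contributions add up to at least
\begin{equation}
\kT\ln(2J+1)+\kT\ln(1-e^{-\beta b})-2nb\eta .
\end{equation}
For a fixed pulse sequence and fixed $b$, the value of $\av{S_z}$ and the partition functions at finite $\Delta$ converge to those used here as $\Delta\to\infty$. We may therefore choose $b$ large, then $\eta$ small, then $\Delta$ large. With this procedure in place of the second step, the work of the cycle comes arbitrarily close to
\begin{equation}\label{eq:Wopt}
W_{\rm opt}=\kT\big[\av{\ln Z_J}-2\ln z_n\big]=W_{\rm lin}+\kT\av{\ln(2J+1)} .
\end{equation}

\section{Analysis of the mixing work}\label{sec:analysis}

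We call a process \textit{cyclic} if the Hamiltonian returns to its initial form and any auxiliary system starts uncorrelated and ends in its initial state. Our upper bounds use the second law in the following form~\cite{EVB}. If a system is initially uncorrelated with a thermal bath and is driven from $\rho$ to $\rho'$, the mean work delivered is at most $F(\rho)-F(\rho')$. Throughout this section $\Lambda=\ln(2n+1)$.

\paragraph{Optimality among blind processes.}
Consider any blind cyclic process, which may use arbitrary interactions between photons. In sector $J$, let it take $\rho_J$ to $\rho_J'$ and the auxiliary system from $\tau$ to $\tau_J'$. The second law and subadditivity of the entropy bound its work in that sector by
\begin{equation}
F(\rho_J)-F(\rho_J')+F(\tau)-F(\tau_J').
\end{equation}
We have $F(\rho_J')\ge-\kT\ln Z_J$. Moreover $\sum_Jp_J\tau_J'=\tau$, so convexity of $F$ gives $\av{F(\tau_J')}\ge F(\tau)$. With Eq.~\eqref{eq:F0} we obtain
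\begin{equation}\label{eq:blind}
W_{\rm blind}\le W_{\rm opt}.
\end{equation}
For $\epsilon_l=0$ this is the bound of~\cite{YMA}. The cycle with the movable membrane saturates it for every $n$, $\theta$, temperature and spectrum, and the linear cycle misses it by at most $\kT\Lambda$.

\paragraph{Optimality among all processes.}
Now allow any cyclic process that conserves the photon number, including polarising elements designed with full knowledge of both states. We require only that it does not reduce $|\av{\mathbf J}|$, that is, the degree of polarisation of the light as a whole. Some such condition is needed to speak of mixing work, since depolarisation yields work even from identical gases.

Let $\ell(\mu)=\ln Y_\mu$, interpolated linearly between integers. By Eq.~\eqref{eq:ZJ}, the difference $y_k^2-y_{k+1}y_{k-1}$ is the partition function of the spin zero sector of $2k$ photons, and is thus non-negative. Hence $\ln y_k$ is concave in $k$, and $\ell$ is even and concave. We define
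\begin{equation}\label{eq:Wth}
W_{\rm th}=\kT\,[\ell(nc)-2\ln z_n].
\end{equation}
This compares the unmixed gases with two orthogonally polarised gases of $n(1\pm c)$ photons that each fill the cavity. It is the counterpart of Eq.~\eqref{eq:vN} at arbitrary density.

Choose the $z$ axis along the final mean spin, and let $q_\mu$ be the distribution of $J_z$ in the final state $\rho'$. Removing coherences between different $\mu$ preserves the energy and cannot lower the entropy. There are $2n+1$ values of $\mu$, and their mean is at least $nc$, so
\begin{equation}
-\beta F(\rho')\le\Lambda+\sum_\mu q_\mu\,\ell(\mu)\le\Lambda+\ell(nc).
\end{equation}
The initial free energy is $-2\kT\ln z_n$. Every admissible process therefore obeys
\begin{equation}\label{eq:upper}
W\le W_{\rm th}+\kT\Lambda .
\end{equation}

To bound $W_{\rm opt}$ from below we first compare $Z_J$ with $Y_J$. They are equal for $J=n$. Otherwise put $k=n-J\ge1$. The ratio $y_{r+1}/y_r$ does not increase with $r$, so
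\begin{equation}\label{eq:ratio}
\frac{Z_J}{Y_J}=1-\frac{y_{n+J+1}}{y_{n+J}}\,\frac{y_{k-1}}{y_k}\ge\frac{y_k^2-y_{k+1}y_{k-1}}{y_k^2}.
\end{equation}
Let $\zeta_j$ be the spatial partition function of $k$ photons with total spin $j$ in one half. The spin zero sector of $2k$ photons includes the states with $k$ photons and equal spins on the two sides. The numerator in Eq.~\eqref{eq:ratio} is therefore at least $\sum_j\zeta_j^2$. In addition $y_k=\sum_j(2j+1)\zeta_j$, because one polarisation in two halves has the same levels as two polarisations in one half. This sum has at most $k+1$ terms, each with $2j+1\le k+1$. The Cauchy--Schwarz inequality gives $y_k^2\le(k+1)^3\sum_j\zeta_j^2$, and hence
\begin{equation}\label{eq:ZY}
\ell(J)-3\Lambda\le\ln Z_J\le\ell(J).
\end{equation}

It remains to compare $\av{\ell(J)}$ with $\ell(nc)$. At integer $\mu$ write
\begin{equation}\label{eq:phi}
\ell(\mu)=\phi(\mu)+\ln\binom{2n}{n+\mu},\qquad
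\phi(\mu)=\ln\frac{(n+\mu)!\,y_{n+\mu}\;(n-\mu)!\,y_{n-\mu}}{(2n)!},
\end{equation}
and interpolate $\phi$ linearly. By Eq.~\eqref{eq:gen}, $k!\,y_k$ is the $k$th moment of $\sum_ix_i\xi_i$, where the $\xi_i$ are $2d$ independent exponential random variables of unit mean. The moments of a positive random variable are log-convex in $k$. Thus $\phi$ is even and convex, and $\av J\ge nc$ implies $\av{\phi(J)}\ge\phi(nc)$.

The logarithm of the binomial coefficient lies between $B(\mu)-\Lambda$ and $B(\mu)$, where $B(\mu)=2n\,h(\frac12+\frac{\mu}{2n})$. Since $B$ is concave, $\ell(nc)\le\phi(nc)+B(nc)$. Together these facts give
\begin{equation}\label{eq:ellB}
\av{\ell(J)}\ge\ell(nc)-\Lambda+\av{B(J)}-B(nc).
\end{equation}
For $c=1$ we have $J=n$ and the last two terms cancel. For $c<1$ we use the identity $h(q)=h(p)+(q-p)h'(p)-D(q\|p)$ at $p=(1+c)/2$. The binary relative entropy satisfies $D(q\|p)\le(q-p)^2/[p(1-p)]$, so
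\begin{equation}
B(nc)-\av{B(J)}\le\av\delta\ln\frac{1+c}{1-c}+\frac{2\av{\delta^2}}{n(1-c^2)}
\le\frac{2nc}{2nc+1}+\frac{2}{1+c}\le3 .
\end{equation}
The second inequality uses Eq.~\eqref{eq:moments} and $\ln\frac{1+c}{1-c}\le\frac{2c}{1-c}$. Combining this with Eqs.~\eqref{eq:ZY} and~\eqref{eq:ellB}, and using the concavity of $\ell$ for the upper bound, we find
\begin{equation}\label{eq:sandwich}
W_{\rm th}-\kT(4\Lambda+3)\le W_{\rm opt}\le W_{\rm th}.
\end{equation}

Equations~\eqref{eq:Wopt}, \eqref{eq:upper} and~\eqref{eq:sandwich} now give our main bound. Every cyclic process that conserves the photon number and does not reduce the degree of polarisation delivers
\begin{equation}\label{eq:main}
W\le W_{\rm lin}+\kT\,[\,6\ln(2n+1)+3\,].
\end{equation}
The correction does not depend on the angle, the temperature, the spectrum or the number of modes.

\paragraph{Distinguishability and density dependence.}
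The generating function of $z_k$ equals $\exp(\sum_{r\ge1}t^r\sum_lx_l^r/r)$, and $0\le\sum_lx_l^r\le z_1$. Its coefficients therefore lie between those of $e^{z_1t}$ and $(1-t)^{-z_1}$. This gives $0\le\ln(k!\,z_k/z_1^k)\le k^2/2z_1$, and likewise for $y_k$ with $y_1=2z_1$. Inserting these estimates into Eqs.~\eqref{eq:Wth} and~\eqref{eq:phi} yields $\beta W_{\rm th}=B(nc)+O(n^2/z_1)+O(\Lambda)$. Hence, uniformly in $\theta$,
\begin{equation}\label{eq:dilute}
\frac{W_{\rm lin}}{2n\,\kT}=h\!\left(\cos^2\tfrac\theta2\right)+O\!\left(\frac{n}{z_1}\right)+O\!\left(\frac{\Lambda}{n}\right).
\end{equation}
The linear cycle thus extracts the whole of Eq.~\eqref{eq:vN} from large dilute gases. Table~\ref{tab} compares it with Eq.~\eqref{eq:PBS}. At $\theta=\pi/4$ it yields almost twice as much as ideal membranes oriented as in~\cite{HMA}. As $\theta\to0$ its advantage over any orientation grows as $\ln(1/\theta)$.

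\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
 & $\theta\ll1$ & $\theta=\pi/4$ & $\theta=\pi/2$\\
\hline
Ideal PBS membranes, axis of~\cite{HMA} & $\frac12\theta^2\ln2$ & $0.22$ & $\ln2$\\
Ideal PBS membranes, best axis & $\frac12\theta^2$ & $0.28$ & $\ln2$\\
Linear cycle, no polarising element & $\frac14\theta^2\ln(4e/\theta^2)$ & $0.42$ & $\ln2$\\
\hline
\end{tabular}
\caption{\label{tab}\textbf{Mixing work per photon} in units of $\kT$, from Eqs.~\eqref{eq:PBS} and~\eqref{eq:dilute}. The limit of large dilute gases is taken first.}
\end{table}

For $\epsilon_l=0$ we have $z_k=\binom{k+d-1}{k}$ and $y_k=\binom{k+2d-1}{k}$. At any fixed filling $\nu=n/d$, Stirling's formula and Eq.~\eqref{eq:sandwich} give
\begin{equation}
\lim_{n\to\infty}\frac{W_{\rm lin}}{2n\,\kT}=\frac{s(\nu\cos^2\frac\theta2)+s(\nu\sin^2\frac\theta2)-s(\nu)}{\nu},
\end{equation}
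where $s(\nu)=(1+\nu)\ln(1+\nu)-\nu\ln\nu$. Since $s$ is strictly concave, this increases strictly from zero as $\theta$ grows. The blind observer's extensive work therefore does not need the condition $d\gg n^2$ used in~\cite{YMA}.

Two special cases connect with earlier findings. For $d=1$, the geometry of~\cite{HMA,HAM}, we have $W_{\rm opt}=\kT\av{\ln(2J+1)}$. This is largest for identical gases, as is the energy transfer due to bunching in~\cite{HAM}. If instead the gases are still dilute at the end of the compression, the estimate behind Eq.~\eqref{eq:dilute} applies to both $\Sigma(0)$ and $\Sigma(\Delta)$. The leading terms in Eq.~\eqref{eq:WDelta} then cancel, and we recover the classical conclusion that a blind apparatus gains nothing~\cite{Jaynes}.

\paragraph{Finite compression and finitely many steps.}
Divide the photons into those in the fundamental modes, with spin $j$, and those in the excited modes, with spin $j'$. As in Eq.~\eqref{eq:twomode}, the former have $2j+1$ spatial states. A total spin $J$ requires $|J-j'|\le j\le J+j'$, and the sum of $2j+1$ over this range is $(2J+1)(2j'+1)$. Summing over the excited photons, $Z_J(\Delta)$ is at most $2J+1$ times the grand partition function of the excited modes:
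\begin{equation}
Z_J(\Delta)\le(2J+1)\prod_{l=2}^d\big(1-e^{-\beta(\epsilon_l+\Delta)}\big)^{-4}.
\end{equation}
We combine this with $z_n(\Delta)\ge1$, the inequality $-\ln(1-x)\le x/(1-x)$ and Eq.~\eqref{eq:stroke}. The linear cycle with $K$ jumps per stroke then delivers
\begin{equation}\label{eq:finite}
W\ge W_{\rm opt}-\kT\Lambda-\frac{4z_1\kT}{e^{\beta\Delta}-1}-\frac{4n\Delta}{K}.
\end{equation}
At fixed density $n/z_1$, the last two losses per photon can be made as small as desired with $\Delta$ and $K$ independent of $n$. For example, take $n=10^4$, $z_1=10^6$, $\Delta=10\,\kT$ and $K=10^3$. The three losses then total at most $0.03\,\kT$ per photon, compared with about $0.69\,\kT$ available from orthogonal gases.

\paragraph{Fluctuations in the work output.}
For given $J$ the values of $N_{\rm ex}$ at successive jumps are independent, so the work of a stroke has variance at most $n^2\Delta^2/K$. In the quasi-static limit only $J$ fluctuates. By Eq.~\eqref{eq:ZY}, the work of the fully compressed linear cycle in sector $J$ is $\kT[\ell(J)-2\ln z_n-e_J]$ with $0\le e_J\le4\Lambda$. Since $\phi$ does not decrease for $\mu\ge0$, Eq.~\eqref{eq:phi} gives $0\le\ell(J)-\ell(J+1)\le\ln\frac{n+J+1}{n-J}\le\Lambda$. With Eq.~\eqref{eq:moments}, the standard deviation of the work is at most
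\begin{equation}
\kT\,\Lambda\left(\sqrt{n(1-\cos\theta)}+2\right).
\end{equation}
The relative fluctuations thus vanish for large $n$ whenever the work is extensive.

\paragraph{Other number distributions and entangled gases.}
Suppose the photon numbers $n_L$ and $n_R$ have an arbitrary joint distribution, for example a thermal one. The derivations of Eqs.~\eqref{eq:WDelta} and~\eqref{eq:blind} apply to each pair $(n_L,n_R)$, with $z_n^2$ replaced by $z_{n_L}z_{n_R}$ and $Z_J$ evaluated for $n_L+n_R$ photons. The loss on merging is again $\kT\ln(2J+1)$, with $2J\le n_L+n_R$. The same linear cycle therefore comes within $\kT\ln(\av{n_L+n_R}+1)$ of every blind process.

Suppose instead that the two spin coherent states are replaced by any state on $\mathbb C^{n+1}\otimes\mathbb C^{n+1}$. This includes the GHZ and W states suggested in~\cite{HMA}, within each gas or across both. Equations~\eqref{eq:Wlin}, \eqref{eq:Wopt} and~\eqref{eq:blind} still hold, with the new $p_J$. The initial free energy is at most $-2\kT\ln z_n$, and any final state of $2n$ photons has $-\beta F\le\ln\sum_\mu Y_\mu\le\Lambda+\ell(0)$. Any number conserving cyclic process therefore obeys Eq.~\eqref{eq:upper} with $\theta=\pi/2$. Such entanglement cannot improve on the linear cycle with two orthogonally polarised gases by more than $\kT(6\Lambda+3)$.

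\section{Experimental Prospects}\label{sec:exp}

The work of the linear cycle can be measured by counting photons. From Eq.~\eqref{eq:WDelta},
\begin{equation}
W(\Delta)=\int_0^\Delta\big[\av{N_{\rm ex}}_{\rm open}-\av{N_{\rm ex}}_{\rm closed}\big]\,d\Delta' ,
\end{equation}
which is the area between the curves of the uncondensed population on expansion and on compression. The particular form of $H(\Delta)$ is not essential. Quasi-static work depends only on the end points of a stroke, so any deformation that isolates the fundamental modes gives Eq.~\eqref{eq:Wlin}.

The main requirement is a bath that conserves both photon number and polarisation. Dye microcavities provide condensation and adjustable potentials~\cite{Klaers,Dung}, but absorption and re-emission do not in general preserve polarisation. The optomechanical thermalisation proposed in~\cite{Weitz} is closer to Eq.~\eqref{eq:master}. Our derivation also applies to any ideal Bose gas with two internal states. At fixed particle number, raising the excited modes is equivalent to lowering the fundamental one, and atomic condensates have been formed reversibly by adding a narrow well to a trap~\cite{SK}.

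We have assumed negligible photon loss and birefringence, and complete relaxation after each jump. We have not bounded the relaxation time or the length of the pulse sequence, so our results concern work and not power. Reversible merging also needs a coherent and switchable nonlinearity at the single photon level. It matters only for small gases, since it adds at most $\kT\ln(2n+1)$.

\section{Conclusion and Outlook}\label{sec:conc}

We have shown that compressing two photon gases to condensation, merging them and expanding the mixture extracts their free energy of mixing up to a logarithmic term. This holds for every angle between the polarisations and at every density, with no element that responds to polarisation. It answers the question of Holmes, Mintert and Anders with a scheme that thermalises and fully mixes the gases, and that cannot be improved extensively without depolarising the light. It also answers the question of Yadin, Morris and Adesso: linear optics and a heat bath already give their blind observer the extensive work, and a movable beamsplitter saturates their bound.

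It remains open how much of this work survives at finite power and with photon loss. Fermions are a second open case. They cannot be gathered into a single mode, so a simple blind protocol for them would need a different mechanism.

\end{document}
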